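\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=1in]{geometry}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lcs}{lcs}
\DeclareMathOperator{\Law}{Law}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\ep}{\epsilon}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\cH}{\overline{\mathcal{H}}}
\newcommand{\cL}{\overline{\mathcal{L}}}
\newcommand{\oH}{\overline{H}}
\newcommand{\oL}{\overline{L}}
\newcommand{\oU}{\overline{U}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\title[Stochastic Homogenization on the Wasserstein Space]{Stochastic Homogenization of Hamilton-Jacobi Equations on the Wasserstein Space}
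\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We consider Hamilton-Jacobi equations for a continuum of particles moving in a common stationary ergodic medium. When the particles interact through the distribution of the values of the medium that they see, we show that homogenization holds in every such medium if and only if the interaction is a convex function of this distribution. Thus convexity in the momentum does not suffice. When the particles interact only macroscopically, we show that homogenization for one particle implies homogenization uniformly in the number of particles, with no convexity assumption.
\end{abstract}
\maketitle

\section{Introduction}
This paper studies the behavior as $\ep\to0$ of the Hamilton-Jacobi equation
\begin{equation}\label{original}
U^\ep_t+\int H\Big(D_mU^\ep(m,t,x),\frac{x}{\ep},\omega\Big)dm(x)-F\Big(V\big(\tfrac{\cdot}{\ep},\omega\big)_{\#}m\Big)=0\quad\text{in }\mathcal P_2(\R^d)\times(0,\infty),
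\end{equation}
where $\mathcal P_2(\R^d)$ is the Wasserstein space, $H$ is convex in the momentum, and $H$ and $V$ are stationary ergodic. This is the equation for the least action of a continuum of particles with distribution $m$. A particle at $x$ sees the value $V(x/\ep,\omega)$ of the medium, and $F$ is a function of the distribution of these values. The basic example is $F(\mu)=\iint W\,d\mu\,d\mu$, for which particles at $x$ and $x'$ have the pair interaction $W(V(x/\ep),V(x'/\ep))$. Our main result, Theorem \ref{main}, determines the interactions for which \eqref{original} always homogenizes. If $F$ is convex, then $U^\ep$ converges almost surely to the solution of
\begin{equation}\label{effective}
\oU_t+\min_{\theta\in\Theta}\int\oH_\theta(D_m\oU)\,dm=0.
\end{equation}
Here $\Theta$ is a set of linear minorants of $F$, and $\oH_\theta$ is the effective Hamiltonian of $H-\theta(V)$. If $F$ is not convex, then there is a stationary ergodic medium in which $U^\ep$ almost surely has no limit, even for $H=\frac12|p|^2$ and $d=1$.

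We also treat the equation
\begin{equation}\label{originalslow}
U^\ep_t+\int H\Big(D_mU^\ep(m,t,x),\frac{x}{\ep},x,m,\omega\Big)dm(x)=0,
\end{equation}
in which the interaction is macroscopic, together with its $N$-particle versions with vanishing viscosity. Theorem \ref{uniform} bounds the homogenization error for these equations in terms of the error for a single particle. The bound does not depend on $N$, and $H$ need not be convex.

In finite dimensions, periodic homogenization of Hamilton-Jacobi equations goes back to Lions, Papanicolaou, and Varadhan \cite{LPV} and Evans \cite{Evans}. The convex stationary ergodic case is due to Souganidis \cite{Sou} and Rezakhanlou and Tarver \cite{RT}. Viscous equations were treated by Lions and Souganidis \cite{LS}, Kosygina, Rezakhanlou, and Varadhan \cite{KRV}, Armstrong and Souganidis \cite{AS1}, and Armstrong and Tran \cite{AT1}. Ziliotto \cite{Zil} showed that stochastic homogenization can fail when $H$ is not convex in the momentum; see also Feldman and Souganidis \cite{FS}. Our counterexamples have a different cause, since their Hamiltonians are uniformly convex in the momentum.

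On spaces of measures, the homogenization results that we know of are periodic. Gangbo and Tudorascu \cite{GT} studied $\Gamma$-limits of periodic actions, and Gomes and Nurbekyan \cite{GN} studied the cell problem. Park \cite{Park1} proved homogenization for periodic rearrangement-invariant Hamiltonians and initial data that depend on the mean of $m$, and studied the optimal rate in the convex case in \cite{Park2}. For $H=\frac12|p|^2$ and periodic $V$, his theorem applies to \eqref{original} with every Lipschitz $F$. Theorem \ref{main} shows that this conclusion extends to all stationary ergodic media exactly when $F$ is convex. Ding, Ekren, Han, and Zitridis \cite{DEHZ} proved homogenization of \eqref{originalslow}, with rates, for periodic convex $H$. Theorem \ref{uniform} gives convergence in random media and for nonconvex $H$.

The difficulty in the random setting is a lack of stationarity. A periodic Hamiltonian is unchanged when each particle is moved by its own lattice vector, and the resulting quotient of the Wasserstein space is compact. The law of a random Hamiltonian is in general unchanged only when all particles are moved by the same vector. Hence the subadditive ergodic theorem does not apply to the action between two general configurations. For convex $F$ we use it only for single particles. We reassemble the population by the minimax theorem, and then give the particles small independent time delays, which average the interaction in time. For nonconvex $F$ we build a medium that repeats itself at some scales and cannot be aligned with itself at others. The construction uses the words introduced by J.~Feldman \cite{Fel} in his work on Kakutani equivalence.

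Section \ref{sec:prelim} contains the assumptions and the results that we quote. The theorems are stated and explained in Section \ref{sec:main}. We construct the effective Hamiltonian in Section \ref{sec:eff}, and in Section \ref{sec:metric} we homogenize the metric problem, which settles the convex case. Section \ref{sec:counter} gives the counterexamples, and Section \ref{sec:uniform} proves Theorem \ref{uniform}.

\section{Preliminaries and Assumptions}\label{sec:prelim}
We use Lions' lift of the equations to a Hilbert space, as in \cite{DEHZ,GMS,Park1}. Particles are labelled by $I=[0,1)$ with Lebesgue measure, a case that we denote by $N=\infty$, or by $I=\{1,\dots,N\}$ with the uniform probability measure. We write $\av{\cdot}$ for the average over $I$. A configuration is an element $X$ of $\LL=L^2(I;\R^d)$, its law is $m_X$, and
$$
\|X\|=\av{|X|^2}^{1/2},\qquad \|X\|_1=\av{|X|}.
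$$
The gradient $DU$ is taken in $\LL$. The $1$-Wasserstein distance is $W_1$, so $W_1(m_X,m_Y)\le\|X-Y\|_1$. We fix $\Lambda\ge1$ and assume that the initial condition satisfies
\begin{equation}\label{Gass}
|G|\le\Lambda,\qquad |G(X)-G(Y)|\le\Lambda\|X-Y\|_1.
\end{equation}
This covers bounded $W_1$-Lipschitz functions of $m_X$.

The medium is a probability space $(\Omega,\mathcal F,\mathbb P)$ with an ergodic measure-preserving action $(\tau_y)_{y\in\R^d}$. A jointly measurable field $g$ is \emph{stationary} if $g(y+z,\omega)=g(y,\tau_z\omega)$. We usually suppress $\omega$.

\subsection{Microscopic Interaction}
For \eqref{original} we take $N=\infty$. Let $B$ be the closed unit ball of $\R^k$ and $\mathcal P(B)$ the set of probability measures on it. We assume that
\begin{equation}\label{Hass}
\left\{\begin{array}{l}
H(p,y,\omega)\text{ is stationary in }y\text{ and convex in }p,\\
\Lambda^{-1}|p|^2-\Lambda\le H(p,y)\le\Lambda(1+|p|^2),\\
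|H(p,y)-H(p,y')|\le\Lambda(1+|p|^2)|y-y'|,
\end{array}\right.
\end{equation}
\begin{equation}\label{Vass}
V:\R^d\times\Omega\to B\text{ is stationary and }\Lambda\text{-Lipschitz in }y,
\end{equation}
\begin{equation}\label{Fass}
F:\mathcal P(B)\to[-\Lambda,\Lambda]\text{ satisfies }|F(\mu)-F(\mu')|\le\Lambda W_1(\mu,\mu').
\end{equation}
Convexity of $F$ always refers to the linear interpolation $(1-s)\mu+s\mu'$. The lift of \eqref{original} is
\begin{equation}\label{lifted}
U^\ep_t+\av{H(DU^\ep,X/\ep)}-F(\Law V(X/\ep))=0\ \text{ in }\LL\times(0,\infty),\qquad U^\ep(\cdot,0)=G,
\end{equation}
where $\Law$ denotes the distribution over the labels, with $\omega$ fixed. Let $L(q,y)$ be the Legendre transform of $H$ in $p$. The \emph{metric problem} is to find
\begin{equation}\label{action}
M^\ep(Y,X,t)=\inf\int_0^t\Big[\av{L(\dot\gamma,\gamma/\ep)}+F(\Law V(\gamma/\ep))\Big]ds,
\end{equation}
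where the infimum is over $\gamma\in H^1(0,t;\LL)=L^2(I;H^1(0,t;\R^d))$ with $\gamma(0)=Y$ and $\gamma(t)=X$. By the solution of \eqref{lifted} we mean the value function
\begin{equation}\label{lax}
U^\ep(X,t)=\inf_{Y\in\LL}\big[G(Y)+M^\ep(Y,X,t)\big].
\end{equation}

The subadditive ergodic theorem enters through the following result of \cite{Sou,RT}.
\begin{proposition}\label{shape}
Assume \eqref{Hass}, and let $a^\ep(y,x,t)$ be the infimum of $\int_0^tL(\dot\gamma,\gamma/\ep)ds$ over paths in $\R^d$ from $y$ to $x$. There is a deterministic convex function $\oL$ such that almost surely
$$
a^\ep(y,x,t)\to t\oL\Big(\frac{x-y}{t}\Big)\quad\text{locally uniformly in }\R^d\times\R^d\times(0,\infty).
$$
The Legendre transform of $\oL$ is the effective Hamiltonian of $H$.
\end{proposition}
We also use Fan's minimax theorem \cite{Fan}: if $\mathcal C$ is convex, $\Theta$ is compact and convex, and a real function on $\mathcal C\times\Theta$ is affine in each variable and continuous in the second, then $\inf_{\mathcal C}\max_\Theta=\max_\Theta\inf_{\mathcal C}$.

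\subsection{Macroscopic Interaction}
For \eqref{originalslow} we allow $1\le N\le\infty$ and consider
\begin{equation}\label{Neq}
U^\ep_t-\ep\tr\big(\Sigma\Gamma\Sigma^T\nabla^2U^\ep\big)+\av{H(DU^\ep,X/\ep,X,m_X)}=0\ \text{ in }\LL\times(0,\infty),\qquad U^\ep(\cdot,0)=G.
\end{equation}
Here $\nabla^2$ is the Euclidean Hessian on $\R^{Nd}$, and $\Sigma$ is block diagonal with $d\times d$ blocks $\sigma(X_i/\ep,\omega)$. The matrix $\Gamma$ is any covariance matrix whose diagonal blocks are the identity, so the noises of the particles may be independent, common, or correlated in any other way. When $N=\infty$ we require $\sigma=0$. We assume that $\sigma$ and $H$ are stationary in $y$ and that
\begin{equation}\label{H2ass}
\left\{\begin{array}{l}
|\sigma|\le\Lambda,\quad|\sigma(y)-\sigma(y')|\le\Lambda|y-y'|,\quad|H(0,y,x,m)|\le\Lambda,\\
|H(p,y,x,m)-H(p',y,x,m)|\le\Lambda(1+|p|+|p'|)|p-p'|,\\
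|H(p,y,x,m)-H(p,y',x,m)|\le\Lambda(1+|p|^2)|y-y'|,\\
|H(p,y,x,m)-H(p,y,x',m')|\le\Lambda(1+|p|)(|x-x'|+W_1(m,m')).
\end{array}\right.
\end{equation}
Put $A=\sigma\sigma^T$. For $\xi=(p,x,m)$ and $0<\lambda\le1$, the approximate cell problem for one particle is
\begin{equation}\label{cell}
\lambda v^\lambda-\tr(A(y)D^2v^\lambda)+H(p+Dv^\lambda,y,x,m)=0\quad\text{in }\R^d.
\end{equation}
In place of convexity we assume that this problem homogenizes:
\begin{equation}\label{oneparticle}
\left\{\begin{array}{l}
\eqref{cell}\text{ has a bounded viscosity solution }v^\lambda(\cdot;\xi)\text{ with }|Dv^\lambda|\le\Lambda(1+|p|),\\
\text{for each }\xi\text{ there is a constant }\oH(\xi)\text{ such that almost surely, for every }R,\\
\sup_{|y|\le R/\lambda}|\lambda v^\lambda(y;\xi)+\oH(\xi)|\to0\text{ as }\lambda\to0.
\end{array}\right.
\end{equation}
For Hamiltonians that grow like $|p|^r$ with $1<r\le2$, this holds in the following cases, under the structure conditions of the papers cited. When $\sigma=0$ the gradient bound follows from coercivity, and the convergence holds for convex and level-set convex $H$ \cite{AS2} and for general $H$ in dimension one \cite{Gao}. For convex $H$ and possibly degenerate $\sigma$, the two parts are proved in \cite{AT2} and \cite{AT1}.

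The effective equation is
\begin{equation}\label{Neff}
\oU_t+\av{\oH(D\oU,X,m_X)}=0\ \text{ in }\LL\times(0,\infty),\qquad\oU(\cdot,0)=G.
\end{equation}
A solution of \eqref{Neq} or \eqref{Neff} is a continuous viscosity solution that is bounded on bounded time intervals and tends to $G$ uniformly as $t\to0$. By Lemma \ref{celllemma} below and the theory of Crandall and Lions \cite{CL}, \eqref{Neff} has a unique solution. Our estimate applies to any solution of \eqref{Neq}.

When $N=\infty$ we use Stegall's principle \cite{Ste}: a proper upper semicontinuous function, bounded above on a closed bounded convex subset of a Hilbert space, attains its maximum after the addition of a linear functional of arbitrarily small norm.

\section{Main Theorems, Heuristic Derivation}\label{sec:main}
Define
$$
\Theta=\Big\{\theta\in C(B):\ \theta\text{ is }\Lambda\text{-Lipschitz},\ |\theta|\le3\Lambda,\ \int\theta\,d\mu\le F(\mu)\text{ for all }\mu\in\mathcal P(B)\Big\}.
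$$
For $\theta\in\Theta$, let $a^\ep_\theta$, $\oL_\theta$, and $\oH_\theta$ be the action, effective Lagrangian, and effective Hamiltonian that Proposition \ref{shape} associates with $H(p,y)-\theta(V(y))$. For $P,Q\in\LL$ set
\begin{equation}\label{Hdef}
\cH(P)=\min_{\theta\in\Theta}\av{\oH_\theta(P)},\qquad\cL(Q)=\max_{\theta\in\Theta}\av{\oL_\theta(Q)}.
\end{equation}

\begin{theorem}\label{main}
Let $F$ satisfy \eqref{Fass}.
\begin{enumerate}
\item[(i)] Suppose that $F$ is convex, and assume \eqref{Hass} and \eqref{Vass}. Then almost surely, for every $G$ satisfying \eqref{Gass}, the solution $U^\ep$ of \eqref{lifted} converges uniformly on bounded subsets of $\LL\times[0,\infty)$ to
\begin{equation}\label{hopflax}
\oU(X,t)=\inf_{Y\in\LL}\Big[G(Y)+t\cL\Big(\frac{X-Y}{t}\Big)\Big],
\end{equation}
the Hopf-Lax solution of $\oU_t+\cH(D\oU)=0$ with $\oU(\cdot,0)=G$.
\item[(ii)] Suppose that $F$ is not convex, and let $d\ge1$ and $H=\frac12|p|^2$. There are a stationary ergodic Lipschitz field $V$ with values in $B$, a smooth bounded Lipschitz function $G$ of the mean $\av{X}$, and a point $(X,t)$ such that
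$$
\liminf_{\ep\to0}U^\ep(X,t)<\limsup_{\ep\to0}U^\ep(X,t)\quad\text{almost surely}.
$$
\end{enumerate}
\end{theorem}
For example, a Lipschitz pair interaction $W$ homogenizes in all stationary ergodic media if and only if $\iint W\,d\nu\,d\nu\ge0$ for every signed measure $\nu$ on $B$ of total mass zero.

For the second theorem, we measure the error in the one-particle problem by
$$
e_\ep(R)=\sup\Big\{|\ep v^\ep(z/\ep;p,x,m)+\oH(p,x,m)|:\ |z|,|p|,|x|\le R,\ \int|x'|^2dm(x')\le R^2\Big\}.
$$
\begin{theorem}\label{uniform}
Assume \eqref{Gass}, \eqref{H2ass}, and \eqref{oneparticle}, and let $T>0$. There is $C=C(d,\Lambda,T)$ with the following property. If $1\le N\le\infty$, if $U^\ep$ and $\oU$ solve \eqref{Neq} and \eqref{Neff}, and if $h\in(0,1)$ satisfies $\ep+e_\ep(h^{-3})\le h^3$, then
\begin{equation}\label{error}
|U^\ep(X,t)-\oU(X,t)|\le Ch+h^2\|X\|^2\quad\text{on }\LL\times[0,T].
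\end{equation}
Consequently, almost surely $U^\ep-\oU\to0$ uniformly on bounded sets, and uniformly in $N$, $\Gamma$, and $G$.
\end{theorem}
Since $C$ does not depend on $N$, \eqref{error} passes to the limit $N\to\infty$ in the viscous case whenever the solutions converge. Such mean field limits are studied in \cite{GMS,DJS}.

Here is the formal reason for these results. In \eqref{Neq}, each particle can be given its own corrector:
$$
U^\ep(X,t)\approx\oU(X,t)+\ep\av{v(X/\ep;D\oU,X,m_X)}.
$$
The correction is a sum over the particles, so to leading order its Hessian is block diagonal, and the correlations of the noise disappear.

In \eqref{lifted} the particles are coupled on the microscopic scale. If $F$ is convex, it is a maximum of linear functionals, and each of these leads to a problem for independent particles. Convexity also means that nothing is gained by making $\Law V(\gamma/\ep)$ oscillate in time. We therefore expect a single $\theta$ to be selected, which gives \eqref{Hdef}. If $F$ is not convex, such oscillations can lower the action. To produce them, particles at distance of order one must see similar values of $V$ at the same times. Whether they can do so depends on how the medium resembles its translates by distances of order $1/\ep$, and ergodicity does not force this resemblance to have a limit.

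\section{The Effective Hamiltonian $\cH(P)$}\label{sec:eff}
In this section and the next we make the assumptions of Theorem \ref{main}(i). The set $\Theta$ is convex, and it is compact in $C(B)$ by the Arzel\`a-Ascoli theorem. We begin with a standard representation.
\begin{lemma}\label{representation}
$F(\mu)=\max_{\theta\in\Theta}\int\theta\,d\mu$ for every $\mu\in\mathcal P(B)$.
\end{lemma}
\begin{proof}
Fix $\mu_0$. Give the space of signed measures of mass zero the Kantorovich-Rubinstein norm, for which $\|\mu-\mu'\|_{KR}=W_1(\mu,\mu')$. The function
$$
\nu\mapsto\inf_{\mu\in\mathcal P(B)}\big[F(\mu)+\Lambda\|\mu_0+\nu-\mu\|_{KR}\big]
$$
is convex and $\Lambda$-Lipschitz, and it equals $F(\mu_0+\nu)$ when $\mu_0+\nu\in\mathcal P(B)$. Let $\phi$ be a subgradient at $0$, and put $\theta(z)=F(\mu_0)+\phi(\delta_z-\mu_0)$. Then $\theta$ is $\Lambda$-Lipschitz and $|\theta|\le3\Lambda$. Since finitely supported measures are dense, $\int\theta\,d\mu=F(\mu_0)+\phi(\mu-\mu_0)\le F(\mu)$, with equality at $\mu_0$.
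\end{proof}

The Lagrangian defining $a^\ep_\theta$ is $L+\theta(V)$. By \eqref{Hass} there are $c,C>0$ such that
\begin{equation}\label{growth}
c|q|^2-C\le g(q)\le C(1+|q|^2)
\end{equation}
when $g(q)$ is any of $L(q,y)$, $t^{-1}a^\ep_\theta(x-tq,x,t)$, and $\oL_\theta(q)$. Moreover $t^{-1}a^\ep_\theta$ is concave and $1$-Lipschitz as a function of $\theta\in C(B)$, being an infimum of affine $1$-Lipschitz functions. The same is therefore true of $\oL_\theta$. In particular the extrema in \eqref{Hdef} are attained.

\begin{proposition}\label{Hproperties}
The functions $\cH$ and $\cL$ are convex, Lipschitz on bounded sets, and Legendre transforms of each other.
\end{proposition}
\begin{proof}
The function $\cL$ is a maximum of convex functions. Since $\oH_\theta(p)=\sup_q[p\cdot q-\oL_\theta(q)]$ is jointly convex in $(\theta,p)$, the partial minimum $\cH$ is convex. Both are bounded on bounded sets by \eqref{growth}, and hence Lipschitz on bounded sets. Finally,
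$$
\sup_P\big[\av{P\cdot Q}-\cH(P)\big]=\sup_{\theta}\sup_P\av{P\cdot Q-\oH_\theta(P)}=\sup_\theta\av{\oL_\theta(Q)}=\cL(Q).\qedhere
$$
\end{proof}

We will need Proposition \ref{shape} for all $\theta$ and all labels at once. For $\rho\ge1$ let
$$
\mathcal K_\rho=\{(Y,X,t):\ 0<t\le\rho,\ \|X\|\le\rho,\ |X-Y|\le\rho t\text{ a.e. on }I\}.
$$
\begin{lemma}\label{averaged}
There is an event $\Omega_0$ of full probability on which, for every $\rho\ge1$,
$$
r_\ep(\rho):=\sup_{\theta\in\Theta}\ \sup_{(Y,X,t)\in\mathcal K_\rho}\Big|\av{a^\ep_\theta(Y,X,t)}-t\av{\oL_\theta\Big(\frac{X-Y}{t}\Big)}\Big|\to0\quad\text{as }\ep\to0.
$$
\end{lemma}
\begin{proof}
Let $\Omega_0$ be the event on which Proposition \ref{shape} holds for a countable dense subset of $\Theta$. By equicontinuity and compactness, the convergence on $\Omega_0$ is uniform in $\theta\in\Theta$. Fix $R>1$. By \eqref{growth} both integrands are bounded by $C(\rho)t$. This handles $t\le1/R$, and also the labels with $|X|>R$, which have measure at most $\rho^2/R^2$. For the remaining labels, $(Y(i),X(i),t)$ lies in a fixed compact subset of $\R^{2d}\times(0,\infty)$. Hence $\limsup_{\ep\to0}r_\ep(\rho)\le C(\rho)/R$, and $R$ is arbitrary.
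\end{proof}

\section{Metric Problem}\label{sec:metric}
\subsection{Properties of $M^\ep$}
We first show that only bounded speeds matter.
\begin{lemma}\label{speed}
There is $S=S(\Lambda)$ such that the infima in \eqref{lax} and \eqref{hopflax} may be restricted to those $Y$ with $|X-Y|\le St$ a.e. on $I$.
\end{lemma}
\begin{proof}
Let $\gamma$ join $Y$ to $X$, and put $Q=(X-Y)/t$ and $E=\{|Q|>S\}$. For the labels in $E$, replace $\gamma$ by the constant path at $X$. By Jensen's inequality and \eqref{growth}, the first term of \eqref{action} increases by at most $t\av{(C-c|Q|^2)\mathbf 1_E}$. The second increases by at most $2\Lambda t|E|$, and $G(Y)$ increases by at most $\Lambda t\av{|Q|\mathbf 1_E}$. The sum is nonpositive if $S$ is large. The same computation applies to $G(Y)+t\av{\oL_\theta(Q)}$ for each $\theta$, and so to the maximum over $\theta$.
\end{proof}

Call a configuration or a path \emph{simple} if it takes finitely many values as a function of the label. For a path $\gamma$ on a time interval $J$ put
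$$
\kappa_J(\gamma)=\frac1{|J|}\int_J\av{L(\dot\gamma,\gamma/\ep)}ds,\qquad\mu_J(\gamma)=\frac1{|J|}\int_J\Law V(\gamma(s)/\ep)\,ds.
$$
The next lemma solves the version of the metric problem in which $F$ sees only the time average $\mu_J$.
\begin{lemma}\label{duality}
Let $X,Y$ be simple and $J=[0,t]$. Then
$$
\inf_\gamma\big[\kappa_J(\gamma)+F(\mu_J(\gamma))\big]=\frac1t\max_{\theta\in\Theta}\av{a^\ep_\theta(Y,X,t)},
$$
where the infimum is over simple paths from $Y$ to $X$.
\end{lemma}
\begin{proof}
The set $\mathcal C$ of pairs $(\kappa_J(\gamma),\mu_J(\gamma))$ is convex. Indeed, given two simple paths, take a finite partition of $I$ on whose cells both are constant. Split each cell in the proportions $s$ and $1-s$, and use one path on each part. By Lemma \ref{representation} and the minimax theorem, the left side equals $\max_\theta\inf_{\mathcal C}[\kappa+\int\theta\,d\mu]$. For fixed $\theta$ the labels do not interact, and there are finitely many pairs of endpoints. So the inner infimum is $t^{-1}\av{a^\ep_\theta(Y,X,t)}$.
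\end{proof}

\subsection{Homogenization of the Metric Problem}
\begin{proposition}\label{metrichom}
On $\Omega_0$, $M^\ep(Y,X,t)\to t\cL((X-Y)/t)$ uniformly on $\mathcal K_\rho$ for every $\rho\ge1$.
\end{proposition}
\begin{proof}
Let $(Y,X,t)\in\mathcal K_\rho$ and $Q=(X-Y)/t$. Constants may depend on $\rho$. Since $F(\mu)\ge\int\theta\,d\mu$,
$$
M^\ep(Y,X,t)\ge\max_\theta\av{a^\ep_\theta(Y,X,t)}\ge t\cL(Q)-r_\ep(\rho).
$$
For the opposite inequality fix $h\in(0,1)$ and $n=\lceil h^{-2}\rceil$. We will show that
\begin{equation}\label{upper}
M^\ep(Y,X,t)\le t\cL(Q)+Ch+n\,r_\ep(3\rho^2).
\end{equation}
The proposition follows by letting $\ep\to0$ and then $h\to0$. If $t\le6h$, the straight path gives \eqref{upper}. So let $t>6h$ and put $t'=t-3h\ge t/2$.

\emph{Step 1: A path with the right time averages.} Choose simple $X',Y'$ within distance $h$ of $X,Y$ in $\LL$, with $|X'-Y'|\le\rho t$. Put $Q'=(X'-Y')/t'$. Then $|Q'|\le2\rho$ and $t'\|Q'-Q\|\le Ch$, so Proposition \ref{Hproperties} gives $t'\cL(Q')\le t\cL(Q)+Ch$.

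Divide $[0,t']$ into $n$ intervals $J_1,\dots,J_n$ of length $\delta=t'/n$, and put $Z_j=Y'+j\delta Q'$. Each triple $(Z_{j-1},Z_j,\delta)$ belongs to $\mathcal K_{3\rho^2}$. Apply Lemmas \ref{duality} and \ref{averaged} on each interval and concatenate. We obtain a simple path $\gamma$ from $Y'$ to $X'$ such that
\begin{equation}\label{step1}
\int_0^{t'}\av{L(\dot\gamma,\gamma/\ep)}ds+\delta\sum_{j=1}^nF(\mu_{J_j}(\gamma))\le t\cL(Q)+Ch+n\,r_\ep(3\rho^2).
\end{equation}

\emph{Step 2: Delaying the particles.} Extend $\gamma$ by constants to all times. Let $\zeta:I\to[0,h]$ be uniformly distributed on each of the finitely many sets of labels on which $\gamma$ is constant. The path
$$
\tilde\gamma(s,i)=\gamma(s-\zeta(i),i),\qquad0\le s\le t'+h,
$$
joins $Y'$ to $X'$. Each particle follows its old path and rests for a total time $h$. So the integral of $\av{L}$ increases by at most $Ch$.

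Put $\nu_s=\Law V(\gamma(s)/\ep)$. By the choice of $\zeta$,
$$
\Law V(\tilde\gamma(s)/\ep)=\frac1h\int_{s-h}^s\nu_u\,du.
$$
Let $\bar\nu_u=\mu_{J_j}(\gamma)$ for $u\in J_j$, and $\bar\nu_u=\nu_u$ outside $[0,t']$. The integrals of $\nu$ and $\bar\nu$ over each $J_j$ agree, and $[s-h,s]$ partially overlaps at most two of these intervals. Thus replacing $\nu$ by $\bar\nu$ in the last display changes the measure by at most $C\delta/h\le Ch$ in $W_1$. By convexity,
$$
F(\Law V(\tilde\gamma(s)/\ep))\le\frac1h\int_{s-h}^sF(\bar\nu_u)\,du+Ch.
$$
The integral of the right side over $[0,t'+h]$ is at most $\delta\sum_jF(\mu_{J_j}(\gamma))+Ch$. Hence the action of $\tilde\gamma$ exceeds the left side of \eqref{step1} by at most $Ch$.

\emph{Step 3: The endpoints.} Join $Y$ to $Y'$ and $X'$ to $X$ by straight paths of duration $h$. Each has action at most $Ch$, and the total duration is now $t'+3h=t$. This proves \eqref{upper}.
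\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Let $\rho\ge\max(S,1)$, $\|X\|\le\rho$, and $0<t\le\rho$. By Lemma \ref{speed}, both \eqref{lax} and \eqref{hopflax} are infima over $Y$ with $(Y,X,t)\in\mathcal K_\rho$. The convergence on $\Omega_0$ follows from Proposition \ref{metrichom}. By Proposition \ref{Hproperties}, \eqref{hopflax} is the Hopf-Lax formula for $\cH$.
\end{proof}

\section{Nonconvex Interactions}\label{sec:counter}
\subsection{Construction of an Ergodic Sequence}
A \emph{matching} between two intervals of $\Z$ is a set of pairs $(a_1,b_1),\dots,(a_j,b_j)$ in their product with $a_1<\dots<a_j$ and $b_1<\dots<b_j$. For finite words $\alpha,\beta$, the length $\lcs(\alpha,\beta)$ of a longest common subsequence is the largest size of a matching that pairs equal letters. We write $|\alpha|$ for the length of $\alpha$. Given $n$, the $j$th \emph{window} is $[jn,(j+1)n)\cap\Z$, and $w^j$ is the restriction of a sequence $w$ to it.

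\begin{proposition}\label{sequence}
There is a stationary ergodic random sequence $w\in\{0,1\}^\Z$ with the following properties almost surely, for every even $K\ge2$.
\begin{enumerate}
\item[(a)] The sums of $w_a-\frac12$ over finite intervals are bounded by an absolute constant.
\item[(b)] For infinitely many $n$, $w^0=w^1=\dots=w^{K-1}$.
\item[(c)] For infinitely many $n$, $\lcs(w^j,w^{j'})\le\frac45n$ whenever $0\le j<K/2\le j'<K$.
\end{enumerate}
\end{proposition}
\begin{proof}
The words, and the induction in Step 1, are a version of those in \cite{Fel}. Let $q_0=2$ and $q_l=2^{l+6}$ for $l\ge1$. At level $l$ there will be $q_l$ words $W_{l,1},\dots,W_{l,q_l}$ of a common length $\lambda_l$. An \emph{$(l,i)$-string} is a finite block of consecutive letters of the periodic sequence $\cdots W_{l,i}W_{l,i}\cdots$. We arrange that
\begin{equation}\label{lcsbound}
\lcs(\alpha,\beta)\le g_l(|\alpha|+|\beta|)+C_l
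\end{equation}
for every $(l,i)$-string $\alpha$ and $(l,j)$-string $\beta$ with $i\ne j$. At level $0$ the words are the letters $0$ and $1$, and $g_0=C_0=0$. Given level $l$, let $r=r_l=4^{l+4}(C_l+1)$ and
$$
W_{l+1,i}=\Big(W_{l,1}^{r^i}\,W_{l,2}^{r^i}\cdots W_{l,q_l}^{r^i}\Big)^{r^{q_{l+1}-i}},\qquad1\le i\le q_{l+1},
$$
where powers denote repetition. We call each block $W_{l,u}^{r^i}$ a \emph{run of type $u$}.

\emph{Step 1: The estimate \eqref{lcsbound} at level $l+1$.} Let $\alpha$ be an $(l+1,i)$-string and $\beta$ an $(l+1,j)$-string with $i<j$, and fix a matching of equal letters. Cut $\beta$ at the ends of its runs into pieces $\beta_1,\dots,\beta_s$, so that $s\le|\beta|/(r^j\lambda_l)+2$. Cut $\alpha$ into consecutive, possibly empty, pieces $\alpha_1,\dots,\alpha_s$ so that $\beta_a$ is matched only with $\alpha_a$. Then cut each $\alpha_a$ at the ends of the runs of $\alpha$, and cut $\beta_a$ accordingly. This gives at most $(|\alpha|+|\beta|)/r+3$ pairs of pieces, and each piece lies in one run.

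By \eqref{lcsbound} at level $l$, the pairs of different types contain at most
$$
(g_l+C_l/r)(|\alpha|+|\beta|)+3C_l
$$
matches. At most $|\alpha_a|/q_l+r^i\lambda_l$ letters of $\alpha_a$ lie in runs of the same type as $\beta_a$. So the number of remaining matches between $\alpha_a$ and $\beta_a$ is at most
$$
\min\Big\{|\beta_a|,\ \frac{|\alpha_a|}{q_l}+r^i\lambda_l\Big\}\le\frac{|\alpha_a|+|\beta_a|}{q_l+1}+r^i\lambda_l.
$$
Since $sr^i\lambda_l\le|\beta|/r+2\lambda_{l+1}$, summing over $a$ gives \eqref{lcsbound} with
$$
g_{l+1}=g_l+\frac1{q_l+1}+4^{-l-4},\qquad C_{l+1}=3C_l+2\lambda_{l+1}.
$$
In particular $g_l\le\frac13+\frac1{64}+\frac1{192}<\frac38$ for every $l$.

\emph{Step 2: The measure.} Consider the sequences that are, for every $l$, concatenations of words of level $l$. They form a decreasing intersection of nonempty compact shift-invariant sets, so they carry an ergodic probability measure. Let $w$ have this law. Property (a) holds because every word of level $1$ has equally many zeros and ones.

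Let $E_l$ be the event that, for some $n'\ge2^l(C_l+1)\lambda_l$ and some $u\ne u'$, the restriction of $w$ to $[0,n')$ is an $(l,u)$-string and its restriction to $[n',2n')$ is an $(l,u')$-string. Decompose $w$ into words of level $l+1$. The runs within one word have equal lengths. Hence $E_l$ holds unless the origin lies in the last run of a word, or within $2^l(C_l+1)\lambda_l$ of the right end of a run. Such positions have upper density at most $1/q_l+2^{-l-8}$. By the ergodic theorem this number bounds $\mathbb P(E_l^c)$. By the Borel-Cantelli lemma, almost surely $E_l$ holds for all large $l$.

Fix $K$, and let $l$ be large. Since $K\lambda_l\le n'$, (b) holds with $n=\lambda_l$. For (c) take $n=\lfloor2n'/K\rfloor$. The first $K/2$ windows lie in $[0,n')$, and the next $K/2$ lie in $[n',2n')$ apart from at most $K$ letters. By \eqref{lcsbound}, $\lcs(w^j,w^{j'})\le\frac34n+C_l+K$, which is at most $\frac45n$ for large $l$.
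\end{proof}

\subsection{Matchings and Nearly Straight Paths}
For an absolutely continuous $x:[0,1]\to\R$ put $e(x)=\int_0^1|x'-1|\,ds$. If $\phi$ is a Borel function with $|\phi|\le1$, then $\int_0^1\phi(x)x'ds=\int_{x(0)}^{x(1)}\phi$, and therefore
\begin{equation}\label{occupation}
\Big|\int_0^1\phi(x(s))\,ds-\int_{x(0)}^{x(0)+1}\phi\Big|\le2e(x).
\end{equation}
The following lemma is the corresponding statement for two paths.

\begin{lemma}\label{sampling}
Let $\phi:\Z^2\to[-4,4]$ and $\alpha,C_*\ge0$. Suppose that every matching $\mathfrak m$ between the windows $j$ and $j'$ satisfies
\begin{equation}\label{matchingbound}
\sum_{(a,b)\in\mathfrak m}\phi(a,b)\le\alpha n+C_*(n-|\mathfrak m|).
\end{equation}
Let $x(0)=j$, $\tilde x(0)=j'$, $\varsigma\in[0,1)$, and $\delta\in(0,1)$. Then
$$
\int_0^1\phi\big(\lfloor nx(s)+\varsigma\rfloor,\lfloor n\tilde x(s)+\varsigma\rfloor\big)ds\le\alpha+(4+C_*)\Big(\delta+\frac{3(e(x)+e(\tilde x))}{\delta}+\frac1n\Big).
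$$
\end{lemma}
\begin{proof}
Denote the two arguments of $\phi$ by $a(s)$ and $b(s)$, and put $e=e(x)+e(\tilde x)$. Let $E$ be the set of $s\in[e,1-e-1/n]$ such that
$$
\min\{x(s')-x(s),\ \tilde x(s')-\tilde x(s)\}\ge(1-\delta)(s'-s)\quad\text{for all }s'\in[s,1].
$$
The one-sided maximal inequality, applied to $|x'-1|$ and $|\tilde x'-1|$, gives $1-|E|\le e/\delta+2e+1/n$. For $s\in E$, the integers $a(s)$ and $b(s)$ lie in the windows $j$ and $j'$. Both increase strictly between any two times in $E$ that are at least $1/((1-\delta)n)$ apart. So for each $u\in[0,1)$ the pairs $(a(s),b(s))$ with $s\in E$ and $(1-\delta)ns\in u+\Z$ form a matching. Integrating \eqref{matchingbound} over $u$ and dividing by $n$, we get
$$
(1-\delta)\int_E\phi(a(s),b(s))\,ds\le\alpha+C_*\big(1-(1-\delta)|E|\big).
$$
The left side differs from $\int_0^1\phi(a(s),b(s))\,ds$ by at most $4(\delta+1-|E|)$, and the lemma follows.
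\end{proof}

\begin{lemma}\label{independent}
For each $\alpha>0$ there is $C_*$ with the following property. Let $(u_a)_{a\in\Z}$ be independent and centered with $|u_a|\le2$, and fix $K$. Almost surely, for all large $n$, \eqref{matchingbound} holds with $\phi(a,b)=u_au_b$ for every matching between two distinct windows among the first $K$.
\end{lemma}
\begin{proof}
For a fixed matching the terms are independent and centered. By Hoeffding's inequality their sum exceeds $\alpha n$ with probability at most $\exp(-\alpha^2n/32)$. A matching is determined by its two projections. So if $\delta_0=\delta_0(\alpha)$ is small, there are at most $\exp(\alpha^2n/64)$ matchings between two windows with $n-|\mathfrak m|\le\delta_0n$. The Borel-Cantelli lemma handles these. For all other matchings, \eqref{matchingbound} is trivial with $C_*=4/\delta_0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}(ii)}
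Since $F$ is not convex, there is a segment in $\mathcal P(B)$ on which $F$ exceeds its chord somewhere. Passing to a connected component of the set where it does so, we find $\mu_0,\mu_1$ such that, with $\mu_\pi=(1-\pi)\mu_0+\pi\mu_1$,
$$
g(\pi):=F(\mu_\pi)-(1-\pi)F(\mu_0)-\pi F(\mu_1)>0\quad\text{for }0<\pi<1.
$$
Put
$$
c_0=\tfrac2{25}\min\{g(\pi):\pi(1-\pi)\ge\tfrac1{50}\},\qquad c_1=\tfrac12(F(\mu_0)+F(\mu_1)).
$$

\emph{Step 1: The medium.} Choose $\eta\in(0,1)$ with $7\Lambda\eta\le c_0/4$. Let $w$ be given by Proposition \ref{sequence}. Conditionally on $w$, let $(z_a)_{a\in\Z}$ be independent points of $B$, where $z_a$ has law $\mu_{w_a}$. The pair $(w,z)$ is a factor of the product of an ergodic shift and a Bernoulli shift, so it is ergodic. With $\varsigma$ independent and uniform on $[0,1)$, define
$$
V(y)=\frac1\eta\int_0^\eta z_{\lfloor y_1+\varsigma+r\rfloor}\,dr.
$$
This field is Lipschitz, takes values in $B$, and is stationary and ergodic under the suspension flow in the direction $e_1$. It equals $z_{\lfloor y_1+\varsigma\rfloor}$ unless $y_1+\varsigma\in\Z+(-\eta,0)$. We regard it as a function of $y_1$.

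We fix the remaining parameters in the following order. Let $\mathcal N$ be a finite $\eta$-net, in the uniform norm, of the $1$-Lipschitz functions on $B$ that vanish at $0$. Put $\alpha=(\eta/|\mathcal N|)^2$, choose an even $K\ge4/\alpha$, and let $C_*$ be given by Lemma \ref{independent}. Choose $0<\delta\le1/200$ with $(4+C_*)\delta\le\alpha$. Finally, $p>0$ will be a large deterministic number. Below, $\ep=1/n$, and $o(1)$ denotes a quantity bounded by $C(1/p+1/n)$, where $C$ depends only on the parameters chosen before $p$.

\emph{Step 2: Reduction to nearly straight paths.} Take $X(i)=\lfloor Ki\rfloor e_1$ and $t=1/p$, and for the moment let $G(Y)=-p\av{Y_1}$. In \eqref{action} it is best to keep all coordinates but the first constant. Substituting $x(s)=\gamma_1((1-s)/p)$ and completing the square, we find
\begin{equation}\label{reduction}
pU^\ep(X,t)+p^2\av{X_1}+\frac{p^2}2=\inf_{x(0)=X_1}\int_0^1\Big[\frac{p^2}2\av{|x'-1|^2}+F(\Law V(nx(s)))\Big]ds=:\mathcal J_n.
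\end{equation}
The straight path $x(s)=X_1+s$ shows that $\mathcal J_n\le\Lambda$. So we may restrict the infimum to paths for which the integral of the first term is at most $2\Lambda$. We call them \emph{admissible}. They satisfy $\av{e(x)}\le2\sqrt\Lambda/p$.

Now replace $G$ by $\chi(-p\av{Y_1})$, where $\chi$ is smooth, bounded, nondecreasing, $1$-Lipschitz, and equal to the identity on $[-R,R]$. For large $R$ this does not change $U^\ep(X,t)$ for any $n$. Indeed, the cost of an admissible path is unchanged, $\chi(r)\ge\min(r,R)$, and a path with $-p\av{Y_1}>R$ costs at least $R-\Lambda/p$.

\emph{Step 3: The interaction depends only on $w$, up to a small error.} For an admissible path put
$$
a(s,i)=\lfloor nx(s,i)+\varsigma\rfloor,\qquad\pi(s)=\av{w_{a(s,\cdot)}},\qquad\nu_s=\Law z_{a(s,\cdot)}.
$$
We claim that if $p$ is large, then almost surely, for all large $n$ and all admissible paths,
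\begin{equation}\label{claim}
\Big|\int_0^1F(\Law V(nx(s)))\,ds-c_1-\int_0^1g(\pi(s))\,ds\Big|\le\frac{c_0}4.
\end{equation}
For $\psi\in\mathcal N$ let $u_a=\psi(z_a)-\int\psi\,d\mu_{w_a}$. Conditionally on $w$, Lemma \ref{independent} applies to these variables. We have $\int\psi\,d(\nu_s-\mu_{\pi(s)})=\av{u_{a(s,\cdot)}}$, and
$$
\int_0^1\av{u_{a(s,\cdot)}}^2ds=\iint_{I\times I}\int_0^1u_{a(s,i)}u_{a(s,i')}\,ds\,di\,di'.
$$
Pairs of labels with $X(i)=X(i')$ contribute at most $4/K\le\alpha$. Lemma \ref{sampling} applies to all other pairs. Thus the expression is at most $3\alpha+o(1)\le4\alpha$. By Kantorovich duality and the Cauchy-Schwarz inequality,
$$
\int_0^1W_1(\nu_s,\mu_{\pi(s)})\,ds\le2\eta+|\mathcal N|\sqrt{4\alpha}=4\eta.
$$
Apply \eqref{occupation} to the indicator function of $\{x:nx+\varsigma\in\Z+(-\eta,0)\}$. Since $B$ has diameter $2$, this gives
$$
\int_0^1W_1(\Law V(nx(s)),\nu_s)\,ds\le2\eta+o(1).
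$$
Also $\int_0^1\pi(s)\,ds=\frac12+o(1)$, by \eqref{occupation} and Proposition \ref{sequence}(a). So the left side of \eqref{claim} is at most $6\Lambda\eta+o(1)$, which proves the claim.

\emph{Step 4: The two families of scales.} Let $n$ be large and as in Proposition \ref{sequence}(b). Along the straight path, all particles see the same letter of $w$ for $s\le1-1/n$, so $g(\pi(s))=0$ at those times. By \eqref{claim},
$$
\mathcal J_n\le c_1+\frac{c_0}4+\frac{\max g}{n}.
$$

Now let $n$ be large and as in Proposition \ref{sequence}(c), and take any admissible path. For labels $i<\frac12\le i'$, Lemma \ref{sampling} applies to $\phi(a,b)=\mathbf 1\{w_a=w_b\}$, with $\frac45$ and $0$ in place of $\alpha$ and $C_*$. Since
$$
\pi(s)(1-\pi(s))\ge\int_0^{1/2}\!\!\int_{1/2}^1\mathbf 1\{w_{a(s,i)}\ne w_{a(s,i')}\}\,di'\,di,
$$
we obtain, for large $p$,
$$
\int_0^1\pi(1-\pi)\,ds\ge\frac14\Big(\frac15-4\delta\Big)-o(1)\ge\frac1{25}.
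$$
Because $\pi(1-\pi)\le\frac14$, the set where $\pi(1-\pi)\ge\frac1{50}$ has measure at least $\frac2{25}$. Hence $\int_0^1g(\pi)\,ds\ge c_0$, and \eqref{claim} gives $\mathcal J_n\ge c_1+\frac34c_0$.

By \eqref{reduction}, the upper and lower limits of $U^\ep(X,t)$ differ almost surely by at least $c_0/(2p)$. \qed

\begin{remark}
The medium above has strong correlations at arbitrarily large distances. Theorem \ref{main} does not decide whether a nonconvex $F$ homogenizes in media with a finite range of dependence.
\end{remark}

\section{Proof of Theorem \ref{uniform}}\label{sec:uniform}
\subsection{Estimates for the Approximate Cell Problem}
We now assume \eqref{H2ass} and \eqref{oneparticle}.
\begin{lemma}\label{celllemma}
There is $C_0=C_0(\Lambda)$ such that $|\lambda v^\lambda(y;\xi)|\le C_0(1+|p|^2)$ and
\begin{equation}\label{celllip}
|\lambda v^\lambda(y;\xi)-\lambda v^\lambda(y;\xi')|\le C_0(1+|p|+|p'|)\big(|p-p'|+|x-x'|+W_1(m,m')\big).
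\end{equation}
The same bounds hold for $\oH$. Almost surely, $e_\ep(R)\to0$ for every $R$.
\end{lemma}
\begin{proof}
Bounded Lipschitz subsolutions and supersolutions of \eqref{cell} satisfy the comparison principle \cite{CIL}. Comparison with constants gives the first bound. By \eqref{H2ass} and the gradient bound in \eqref{oneparticle}, $v^\lambda(\cdot;\xi')$ solves the equation for $\xi$ up to an error bounded by the right side of \eqref{celllip}. Comparison then gives \eqref{celllip}. Both bounds pass to $\oH$. The set of $\xi$ in the definition of $e_\ep(R)$ is compact when $m$ is measured in $W_1$. The last claim therefore follows from \eqref{celllip} and from \eqref{oneparticle} for a countable dense set of $\xi$.
\end{proof}

\subsection{The Comparison Argument}
We use the perturbed test function method \cite{Evans} in the quantitative form of \cite{CDI,ACS}, with one corrector for each label. The variables are doubled with a smoothed $L^1$ distance, as in \cite{DJS}. This keeps the frozen momentum of every particle bounded.

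\begin{proof}[Proof of Theorem \ref{uniform}]
Constants $C$ depend only on $d$, $\Lambda$, and $T$. Comparison with the classical supersolution and subsolution $\pm C(1+t)$ shows that $|U^\ep|,|\oU|\le C$ for $t\le T+2$. So we may assume that $h$ is small. The hypotheses are preserved when $U^\ep$, $G$, and $H(p,\cdot)$ are replaced by $-U^\ep$, $-G$, and $-H(-p,\cdot)$. Hence it suffices to bound $U^\ep-\oU$ from above.

Let $\psi(z)=(h^2+|z|^2)^{1/2}$, so that $|D\psi|\le1$ and $D\psi$ is $h^{-1}$-Lipschitz. Let $\ell(t)=\Lambda\exp(6C_0t)$. For $0\le t<T+1$ and $0\le s\le T+2$ define
\begin{multline*}
\Phi(X,t,Y,s)=U^\ep(X,t)-\oU(Y,s)-\ell(t)\av{\psi(X-Y)}\\
-\frac{(t-s)^2}\beta-h^2\|X\|^2-bt-\frac h{T+1-t}.
\end{multline*}
Here $b>0$, and $\beta>0$ is small depending on $h$, $U^\ep$, and $\oU$. We show that $\sup\Phi>h$ implies $b\le C_1h$, where $C_1=C_1(d,\Lambda,T)$. Taking $b=(C_1+1)h$ and $(Y,s)=(X,t)$ then gives \eqref{error}. So assume that $\sup\Phi>h$.

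\emph{Step 1: The correctors.} Choose $(X_0,t_0,Y_0,s_0)$ where $\Phi\ge\sup\Phi-h^3$. Then $\|X_0\|\le C/h$. Put
$$
P_0=\ell(t_0)D\psi(X_0-Y_0),\qquad\xi(i)=(P_0(i),X_0(i),m_{X_0}),\qquad w_i(z)=\ep v^\ep(z/\ep;\xi(i))+\oH(\xi(i)).
$$
Since $|P_0|\le C$, each $w_i$ is bounded by $C$ and is $C$-Lipschitz. It solves
\begin{equation}\label{weq}
w_i-\ep\tr(A(z/\ep)D^2w_i)+H(P_0(i)+Dw_i,z/\ep,X_0(i),m_{X_0})=\oH(\xi(i)).
\end{equation}
Write $w(Z)$ for the function $i\mapsto w_i(Z(i))$, which is measurable by \eqref{celllip}. For labels with $|Z|,|X_0|\le h^{-3}$ we have $|w(Z)|\le e_\ep(h^{-3})\le h^3$. By Chebyshev's inequality,
\begin{equation}\label{wsmall}
\av{|w(Z)|}\le h^3+Ch^6(\|Z\|^2+\|X_0\|^2).
\end{equation}

\emph{Step 2: The perturbed maximum.} Let $\nu=\ep h$ and consider
$$
\tilde\Phi=\Phi(X,t,Y,s)-\av{w(Z)}-\frac{\|X-Z\|^2}{2\nu}-\frac{\|X-X_0\|^2+\|Y-Y_0\|^2+(t-t_0)^2}h.
$$
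If $N<\infty$, this function attains its maximum. If $N=\infty$, we first maximize in $Z$ label by label, using a measurable selection. We then apply Stegall's principle in the other variables on a large bounded set. The linear perturbation has arbitrarily small norm. By \eqref{H2ass} and \eqref{celllip} it changes the inequalities below by arbitrarily small amounts, and we leave it out of the notation.

Let $(X,t,Y,s,Z)$ be the maximum point. For almost every $i$, the point $Z(i)$ minimizes $w_i(z)+|X(i)-z|^2/(2\nu)$. Hence $q=(X-Z)/\nu$ satisfies $|q|\le C$. Evaluating at $(X_0,t_0,Y_0,s_0,X_0)$ shows that $\max\tilde\Phi\ge\sup\Phi-Ch^3>0$. Therefore $\|X\|,\|Z\|\le C/h$ and $(t-s)^2\le C\beta$. Now \eqref{wsmall} gives $\av{|w(Z)|}\le Ch^3$, and it follows that
\begin{equation}\label{close}
\|X-X_0\|+\|Y-Y_0\|+|t-t_0|\le Ch^2,\qquad\Phi(X,t,Y,s)\ge h/2.
\end{equation}
In particular $P=\ell(t)D\psi(X-Y)$ satisfies $\|P-P_0\|\le Ch$.

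If $t=0$ or $s=0$, then both are at most $C\sqrt\beta$. Since $G(X)-G(Y)\le\ell(t)\av{\psi(X-Y)}$ and the initial data are attained uniformly, this contradicts \eqref{close} for small $\beta$. Thus $t>0$ and $0<s<T+2$.

\emph{Step 3: The inequality for $\oU$.} Since $\oU$ is a supersolution,
$$
\frac{2(t-s)}\beta+\av{\oH\big(P-2h^{-1}(Y-Y_0),Y,m_Y\big)}\ge0.
$$
We apply \eqref{celllip} to $\oH$ three times. Removing the term $2h^{-1}(Y-Y_0)$, whose norm is at most $Ch$, costs at most $Ch$. Since $|P|\le\ell(t)$, replacing $(Y,m_Y)$ by $(X,m_X)$ costs at most $6C_0\ell(t)\|X-Y\|_1$. Replacing $(P,X,m_X)$ by $\xi$ costs at most $Ch$. Hence
\begin{equation}\label{super}
\frac{2(t-s)}\beta+\ell'(t)\av{\psi(X-Y)}+\av{\oH(\xi)}\ge-Ch.
\end{equation}

\emph{Step 4: The inequality for $U^\ep$.} The test function for $U^\ep$ has gradient
$$
\hat P=P+q+2h^2X+2h^{-1}(X-X_0),\qquad\text{so that}\qquad\|\hat P-P_0-q\|\le Ch.
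$$
Its time derivative $\tau$ satisfies
\begin{equation}\label{tau}
\tau\ge b+\frac{2(t-s)}\beta+\ell'(t)\av{\psi(X-Y)}-Ch.
\end{equation}
Suppose first that $N<\infty$. Apply the theorem of sums \cite[Theorem 3.2]{CIL} to the $N+1$ functions $U^\ep(X,t)$ and $-w_i(Z_i)/N$. It provides symmetric matrices $\mathcal X$ and $\mathcal Z_i$ for which
\begin{gather}
\tau-\ep\tr(\Sigma\Gamma\Sigma^T\mathcal X)+\langle H(\hat P,X/\ep,X,m_X)\rangle\le0,\label{sub}\\
\av{w(Z)}-\ep\av{\tr(A(Z/\ep)\mathcal Z)}+\av{H(P_0+q,Z/\ep,X_0,m_{X_0})}\ge\av{\oH(\xi)},\label{corr}
\end{gather}
where \eqref{corr} is the average of the supersolution inequalities for \eqref{weq}. If the parameter in that theorem is small enough, then
$$
\mathcal X\zeta\cdot\zeta-\av{\mathcal Z\zeta'\cdot\zeta'}\le\frac{\|\zeta-\zeta'\|^2}\nu+\frac Ch\big(\|\zeta\|^2+\|\zeta'\|^2\big)\quad\text{for all }\zeta,\zeta'\in\R^{Nd}.
$$
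Let $(g_1,\dots,g_N)$ be a centered Gaussian vector with covariance $\Gamma$. Insert $\zeta_i=\sigma(X_i/\ep)g_i$ and $\zeta'_i=\sigma(Z_i/\ep)g_i$, and take expectations. Each $g_i$ is standard and $|X_i-Z_i|\le C\nu$, so
\begin{equation}\label{traces}
\ep\tr(\Sigma\Gamma\Sigma^T\mathcal X)-\ep\av{\tr(A(Z/\ep)\mathcal Z)}\le C\Big(\frac\nu\ep+\frac\ep h\Big)\le Ch.
\end{equation}
If $N=\infty$ there are no trace terms, and \eqref{sub} and \eqref{corr} follow directly from the definition of a viscosity solution.

We have $|P_0+q|\le C$ and $|X-Z|/\ep\le Ch$. So by \eqref{H2ass} and \eqref{close}, the Hamiltonian terms in \eqref{sub} and \eqref{corr} differ by at most $Ch$. With \eqref{traces} this gives $\tau+\av{\oH(\xi)}\le Ch$. Combining this with \eqref{tau} and \eqref{super}, we get $b\le Ch$, and none of the constants depends on $b$. This proves \eqref{error}.

Finally, Lemma \ref{celllemma} shows that almost surely, for every $h$, the condition $\ep+e_\ep(h^{-3})\le h^3$ holds for all small $\ep$. This condition does not involve $N$, $\Gamma$, or $G$, so the last assertion of the theorem follows.
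\end{proof}

\end{document}
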